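\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\Z{\mathbb{Z}}
\newcommand\aff{\operatorname{Aff}}
\newcommand\vac{\mathrm{vac}}
\newcommand\In{\operatorname{In}}
\newcommand\Out{\operatorname{Out}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}

\begin{document}

\title{Box-Ball Systems with Arbitrary Reflecting End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflecting ends of the box-ball system associated with
$U_q(\widehat{\mathfrak{sl}}_n)$ are classified, and the resulting automata are solved.
The combinatorial reflection equation is shown to have exactly two solutions
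for odd $n$ and five for even $n$.
Each gives an automaton on a semi-infinite lattice which is conjugate to the
ordinary box-ball system with $n-2$ kinds of balls times an explicit set of boundary states.
Every initial state resolves into solitons.
The scattering map is determined on all states, including those
with solitons of equal length that never separate.
\end{abstract}

\maketitle

\section{Introduction}

The box-ball system \cite{TS} is a cellular automaton in which strings of balls
travel along a line as solitons.
Its time evolutions are built from the combinatorial $R$ on the crystals $B_l$ of the
symmetric tensor representations of $U_q(\widehat{\mathfrak{sl}}_n)$ \cite{FOY,HHIKTT},
and they are linearized by rigged configurations \cite{KOSTY}.
See \cite{IKT} for a review.
Kuniba, Okado and Yamada \cite{KOY} put the system on a half line.
They found three maps $K:\aff(B_l)\to\aff(B^\vee_l)$ obeying the reflection equation,
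called Rotateleft, Switch$_{1n}$ and Switch$_{12}$,
and checked by computer for small $n$ that no other permutation of coordinates does so.
They also determined how well separated solitons collide and are reflected.

Later work has concentrated on $K$ itself.
Quantum $K$ matrices having these maps as limits were found in \cite{KOYo,KuO}.
Rotateleft was extended to all Kirillov-Reshetikhin crystals of type $A$ in \cite{KO}
by a folding argument related to \cite{CCZ}.
Using $\imath$crystals, Kusano, Okado and Watanabe \cite{KOW} obtained two further solutions
$\aff(B_l)\to\aff(B^\vee_l)$, of types A.1 and A.4.
We call them Parity and Halfturn.
The invertible matrix solutions for the vector representation are classified in \cite{RV}.
That result does not cover the combinatorial equation, whose solutions
are not a priori limits of quantum ones.
To our knowledge it has not been known whether the five solutions are all,
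automata for the last two have not been constructed,
and the initial value problem has not been solved for any of them.

In this paper we settle these problems for all $n\ge3$.
First, the list of five is complete (Theorem \ref{th:K}).
No ansatz is made on $K$, not even bijectivity.
In particular the observation in \cite[Remark 1]{KOY} holds for every $n$.
Second, each of the five automata is conjugate, by an explicit bijection, to the
box-ball system on the whole line times a set $\Omega$ of boundary states
(Theorem \ref{th:W}).
This solves the initial value problem.
It also reveals that the Switch$_{1n}$ end has infinitely many stationary states,
and that the Parity end oscillates with period two.
Third, the map from incoming to outgoing solitons is a product of combinatorial $R$ and $K$
for $\widehat{\mathfrak{sl}}_{n-2}$ (Theorem \ref{th:S}).
Solitons of equal length may stay in contact forever, so this
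does not follow from the rules for separated solitons.
The table summarizes the results.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$K$ & $n$ & vacuum $1\ot\ol{j}$ & $\Omega$ & reflection rule $K'$\\ \hline
Rotateleft & any & $j=n$ & $\{0\}$ & Rotateleft\\
Parity & any & $j=n$ & $\{0,1\}$ & Parity\\
Halfturn & even & $j=n/2+1$ & $\{0\}$ & Halfturn\\
Switch$_{12}$ & even & $j=2$ & $\{0\}$ & Switch$_{12}$\\
Switch$_{1n}$ & even & $j=n$ & $\Z_{\ge0}$ & Switch$_{12}$
\end{tabular}
\end{center}

Section \ref{sec:K} contains the classification.
In Section \ref{sec:automaton} we define the automata and reduce them to the infinite system.
Section \ref{sec:soliton} treats solitons.
Appendix \ref{app} gives a proof of the reflection equation for Parity and Halfturn
that does not use $\imath$quantum groups.

\section{Reflection equation and its solutions}\label{sec:K}

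\subsection{Combinatorial $R$}

We keep the conventions of \cite{KOY}.
Letters $1,\ldots,n$ and indices are taken in $\Z_n$.
As sets, $B_l$ and $B^\vee_l$ are both
$\{x\in\Z_{\ge0}^n\mid x_1+\cdots+x_n=l\}$.
We also view $x$ as a multiset of letters, barred when necessary in the case of $B^\vee_l$,
and write $e_a$ for the unit vectors.
The affinization consists of the symbols $z^dx$ with $d\in\Z$. Put
\[
Q_i(x,y)=\min_{1\le k\le n}\Bigl(\sum_{s=1}^{k-1}x_{i+s}+\sum_{s=k+1}^ny_{i+s}\Bigr),
\qquad P_i(x,y)=\min(x_{i+1},y_{i+1}).
\]
The maps $R,R^\vee,R^{\vee\vee}$ act on the affinizations of
$B_l\ot B_m$, $B_l\ot B^\vee_m$, $B^\vee_l\ot B^\vee_m$, respectively.
They send $z^dx\ot z^{d'}y$ to $z^{d'-F_0}\tilde y\ot z^{d+F_0}\tilde x$, where
\begin{alignat*}{3}
R&:&\quad F_i&=Q_i(x,y),&\quad \tilde x_i-x_i&=y_i-\tilde y_i=F_i-F_{i-1},\\
R^\vee&:& F_i&=P_i(x,y),& \tilde x_i-x_i&=\tilde y_i-y_i=F_i-F_{i-1},\\
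R^{\vee\vee}&:& F_i&=Q_i(y,x),& x_i-\tilde x_i&=\tilde y_i-y_i=F_i-F_{i-1}.
\end{alignat*}
They are crystal isomorphisms and satisfy the Yang-Baxter equations and
$RR=R^{\vee\vee}R^{\vee\vee}=\mathrm{id}$ \cite[Section 2.2]{KOY}.
Dropping the powers of $z$ gives their \emph{classical} parts, written with $\simeq$.
For $l=m$ the classical $R$ and $R^{\vee\vee}$ are the identity.

Let $N_y(a)$ be the first of $a+1,a+2,\ldots,a+n$ that occurs in $y$.
With $b=N_y(a)$, the formulas for $R$ and $R^{\vee\vee}$ specialize to
\begin{equation}\label{eq:one}
a\ot y\simeq(y+e_a-e_b)\ot b,\qquad y\ot\ol a\simeq\ol b\ot(y+e_a-e_b).
\end{equation}
If one factor is a single letter $a$, then $R^\vee$ merely exchanges the factors
unless $a$ occurs in the other one.
In that case the single letter and one of its copies are both lowered to $a-1$.

\subsection{Combinatorial $K$}

A \emph{combinatorial $K$} is a family of maps
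\[
K:\aff(B_l)\to\aff(B^\vee_l),\qquad z^dx\mapsto z^{-d+I(x)}\kappa(x)\qquad(l\ge1),
\]
with arbitrary $\kappa:B_l\to B^\vee_l$ and $I:B_l\to\Z$, such that
\begin{equation}\label{eq:RE}
K_2R^\vee K_2R=R^{\vee\vee}K_2R^\vee K_2
\end{equation}
on $\aff(B_l)\ot\aff(B_m)$ for all $l,m$. Here $K_2=1\ot K$.
Adding to $I$ a constant depending on $l$ does not affect (\ref{eq:RE}),
and we identify solutions that differ in this way.

The five known solutions can all be written as
\begin{equation}\label{eq:five}
\kappa(x)_i=x_i+J_{i+1}(x)-J_i(x),\qquad I(x)=-J_1(x),
\end{equation}
where
\[
J_i(x)=\begin{cases}
x_i&\text{Rotateleft},\\
2\lfloor x_i/2\rfloor&\text{Parity},\\
x_i+\cdots+x_{i+n/2-1}+\min(x_i,x_{i+n/2})&\text{Halfturn},\\
x_i-x_{i-1}\ (i\text{ even}),\quad 0\ (i\text{ odd})&\text{Switch}_{12},\\
x_i-x_{i-1}\ (i\text{ odd}),\quad 0\ (i\text{ even})&\text{Switch}_{1n}.
\end{cases}
\]
The last three require $n$ to be even.
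Rotateleft lowers every letter by one.
Parity forms as many pairs $\{a,a\}$ as possible, lowers them and fixes the other letters.
Halfturn lowers the pairs $\{a,a+n/2\}$ and adds $n/2$ to the other letters.
The Switches exchange neighbouring letters.
All five are bijections.

\begin{proposition}[\cite{KOY,KOW}]\label{pr:re}
The maps (\ref{eq:five}) satisfy (\ref{eq:RE}).
\end{proposition}

This remains true for $n=1,2$, as will be needed in Section \ref{sec:soliton}.
See Appendix \ref{app}.
Our first result is the converse.

\begin{theorem}\label{th:K}
Let $n\ge3$.
\begin{enumerate}
\item Suppose that maps $\kappa:B_l\to B^\vee_l$ satisfy the classical part of (\ref{eq:RE})
on $B_1\ot B_l$ for all $l$, and that $\kappa$ is bijective on $B_1$.
Then $\kappa$ is one of (\ref{eq:five}).
\item Every combinatorial $K$ is one of (\ref{eq:five}).
\end{enumerate}
\end{theorem}

Parity and Halfturn are not given by a permutation of coordinates.
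Hence the three solutions of \cite{KOY} are the only ones that are.

\subsection{Proof of Theorem \ref{th:K}}

Assume the hypothesis of (1) and write $\kappa(a)=\ol{\pi a}$ on $B_1$.
Let $y\in B_l$ and $w=\kappa(y)$.
The two sides of (\ref{eq:RE}) send $a\ot y$ to
$\ol o\ot\kappa(\hat y)$ and $\ol o\ot\hat w$.
By (\ref{eq:one}) they are computed as follows.
\begin{itemize}
\item[(L)] Put $b=N_y(a)$ and $y'=y+e_a-e_b$.
If $\pi b\notin y'$, then $o=\pi b$ and $\hat y=y'$.
Otherwise $o=\pi b-1$, and $\hat y$ is $y'$ with one letter $\pi b$ lowered.
\item[(R)] Put $c=a-1$ if $a\in w$ and $c=a$ otherwise, and let $w'=w-e_a+e_c$.
Then $o=N_{w'}(\pi c)$ and $\hat w=w'+e_{\pi c}-e_o$.
\end{itemize}
We say that $a$ is \emph{fed} to $y$ and call $o$ the \emph{output}.
The equation says that the two outputs agree and that $\hat w=\kappa(\hat y)$.
Call a letter $p$ \emph{regular} if $\pi p\ne p$ and $\pi$ does not interchange $p$ and $p-1$.

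\begin{lemma}\label{lem:reg}
If $p$ is regular, then $\kappa(le_p)=le_{\pi p}$, and
$\kappa\{p,a\}=\{\pi p,\pi a\}$ for $a\ne\pi p$.
\end{lemma}
\begin{proof}
Feed $p$ to $y=le_p$. By (L), $o=\pi p$ and $\hat y=y$.
Hence $\hat w=w$, which reads $e_c+e_{\pi c}=e_p+e_{\pi p}$.
Regularity excludes $c=p-1$.
Thus $N_w(\pi p)=\pi p$, that is, $w=le_{\pi p}$.
The second claim follows by feeding $a$ to $2e_p$.
\end{proof}

\begin{lemma}\label{lem:pi}
On $B_1$, $\kappa$ agrees with one of (\ref{eq:five}).
\end{lemma}
\begin{proof}
Suppose first that $\pi p=p$ for some $p$.
Feeding any $a$ to $\{p,p\}$ gives $o=p-1$ and $\hat y=\{p-1,a\}$.
In (R) the output is a letter of $w'$.
Taking $a\notin w$ we find $p-1\in w$.
Taking $a=p-1$ we find $w=\{p-1,p-1\}$ and $\pi(p-2)=p-2$.
It follows that $\kappa\{p-1,a\}=\{p-1,\pi a\}$ for $a\ne p-1$.
If $p-1$ were not fixed by $\pi$, it would be regular, and any
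$a\notin\{p-1,\pi(p-1)\}$ would contradict Lemma \ref{lem:reg}.
So $p-1$ is fixed, and by induction $\pi=\mathrm{id}$. This is Parity.

Next suppose that $\pi$ has a cycle of length at least three.
Its letters are regular, so $\kappa\{p,a\}=\{\pi p,\pi a\}$ for $p$ on the cycle and every $a$.
(For $a=\pi p$ exchange the roles of $p$ and $a$.)
Take $p$ on the cycle, put $r=\pi p$ and suppose $p\ne r+1$.
Feeding $r+1$ to $\{r,p\}$ gives $o=r-1$ and $\hat y=\{r-1,r+1\}$.
Since $w=\{\pi r,r\}$, (R) forces $\pi r=r-1$ and $\hat w=\{r,\pi(r+1)\}$.
Then $r-1$ is on the cycle, and $\hat w=\kappa(\hat y)$ gives $\pi(r-1)=r$.
This contradicts the length of the cycle.
Hence $\pi p=p-1$ along the cycle, which therefore contains all letters.
This is Rotateleft.

In the remaining case $\pi$ is an involution without fixed points.
Place the letters on a circle and join each $p$ to $\pi p$ by a chord.
If all the chords cross each other, then $\pi p=p+n/2$, which is Halfturn.
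Otherwise take any two disjoint chords, with ends $p,\pi p,q,\pi q$ in this cyclic order.
Then $p$ and $q$ are regular, so
$\kappa\{p,\pi q\}=\{\pi p,q\}$ and $\kappa\{\pi p,q\}=\{p,\pi q\}$.
Suppose that a letter $a$ lies in one of the open arcs $(p,\pi p)$ and $(q,\pi q)$.
Fed to $\{p,\pi q\}$ it gives the output $q$, so $\pi a\in(\pi p,q)$ by (R).
Fed to $\{\pi p,q\}$ it gives the output $p$, so $\pi a\in(\pi q,p)$.
This is impossible, so both chords join neighbouring letters.
Such a chord is disjoint from all the others.
Hence every chord joins neighbours, and $\pi$ is one of the Switches.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}]
(1) By Proposition \ref{pr:re} and Lemma \ref{lem:pi} it suffices to show that
$\pi$ determines $\kappa$.
In each of the five cases we can choose $p$ so that $q=\pi^{-1}p\ne p-1$.
Feed $p$ to some $y\ne le_p$, so that $b\neq p$ in (L).
If $b\ne q$, then $y_p$ increases.
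If $b=q$, then $y_p$ is unchanged and $y_q$ decreases.
Thus $le_p$ can be reached from every $y$ in the directed graph with the edges $y\to\hat y$.
The map $(a,y)\mapsto(o,\hat y)$ is a composition of bijections, so every vertex has
$n$ incoming and $n$ outgoing edges.
Every edge therefore lies on a directed cycle, and every $y$ can be reached from $le_p$.
As $\kappa(\hat y)=\hat w$, it remains to determine $w=\kappa(le_p)$.

If $\pi\ne\mathrm{id}$, then $p$ is regular and Lemma \ref{lem:reg} applies.
If $\pi=\mathrm{id}$, feed $p-1$ repeatedly.
By (L) the first $\lfloor l/2\rfloor$ outputs are $p-1$, and for odd $l$ the next one is $p$.
In (R), each output $p-1$ turns two letters $p-1$ into $p-2$.
So $w_{p-1}\ge2\lfloor l/2\rfloor$, and for odd $l$ the remaining letter of $w$ is $p$.

(2) We first show that $\pi$ is injective.
Suppose $\pi b=\pi b'$ with $1\le b<b'\le n$, and choose $d,d'$ with $K(z^db)=K(z^{d'}b')$.
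The right side of (\ref{eq:RE}) takes the same value on
$z^0a\ot z^db$ and $z^0a\ot z^{d'}b'$.
On the left side the exponent of the last factor is $-d+Q_0(a,b)$ plus terms
depending only on $a$ and $\pi b$.
Hence $Q_0(a,b')-Q_0(a,b)$ is independent of $a$.
But $Q_0(a,b)$ is $1$ for $a<b$ and $0$ otherwise, so this difference is
$1$ at $a=b$ and $0$ at $a=b'$.
Thus $\pi$ is bijective and (1) applies.
Finally, the exponents of the last factor in (\ref{eq:RE}) on $\aff(B_1)\ot\aff(B_l)$
express $I(\hat y)-I(y)$ in terms of $\kappa$.
Since the graph is connected, $I$ is unique up to a constant for each $l$.
\end{proof}

\section{Automata on semi-infinite lattice}\label{sec:automaton}

Fix one of the five solutions, and let $j$ and $\Omega$ be as in the table.
Put $u_l=le_1\in B_l$ and $u^\vee_l=le_j\in B^\vee_l$.

\subsection{Words}

A \emph{word} is an element of a finite tensor product of crystals $B_l$ and $B^\vee_l$.
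A \emph{move} applies a classical $R,R^\vee,R^{\vee\vee}$ or its inverse to two adjacent factors,
or $\kappa^{\pm1}$ to the last factor.
We write $\approx$ for the equivalence generated by moves.
It is preserved when a word is attached on the left.

\begin{lemma}\label{lem:unique}
Reorder the factors of a tensor product and replace some of them by their duals.
Each word in the old product is equivalent to exactly one word in the new one.
\end{lemma}
\begin{proof}
By the inversion, Yang-Baxter and reflection equations, the moves on words with $N$ factors
obey the Coxeter relations of the group of signed permutations of $N$ objects.
So this group acts, and existence follows.
For uniqueness we need that the stabilizer of a tensor product acts trivially on it.
After conjugation we may take $B_{l_1}\ot\cdots\ot B_{l_N}$ with $l_1\le\cdots\le l_N$.
Its stabilizer is generated by moves $R$ on $B_l\ot B_l$, which are the identity.
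\end{proof}

If $w\in(B_1^\vee)^{\ot N}$, the word in $(B_1^\vee)^{\ot(N+1)}$ equivalent to $a\ot w$
is found by \emph{inserting} $a$.
The letter passes through $w$ from left to right.
Whenever it meets an equal letter, both are lowered by one.
If it arrives at the end as $a'$, then $\ol{\pi a'}$ is appended.

Let $\sigma$ relabel the letters by $a\mapsto1+j-a$ and exchange $B_l$ with $B^\vee_l$,
keeping the order of the factors.
The formulas of Section \ref{sec:K} show that $\sigma$ exchanges $R$ with $R^{\vee\vee}$
and turns $R^\vee$ and $\kappa$ into their inverses.
Hence it preserves $\approx$. It exchanges $u_l$ and $u^\vee_l$.

\subsection{States and time evolution}

Let $\vac=1\ot\ol j$ and
\[
\cP=\{p=\cdots\ot p_2\ot p_1\mid p_i\in B_1\ot B_1^\vee,\ p_i=\vac\text{ for }i\gg1\}.
\]
Write $p^{[L]}=p_L\ot\cdots\ot p_1$.
The time evolution $T_l:\cP\to\cP$ is defined by
\begin{equation}\label{eq:T}
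u_l\ot p^{[L]}\approx u^\vee_l\ot(T_lp)^{[L]}\qquad(L\gg1).
\end{equation}
Thus a carrier $u_l$ runs to the end, is reflected by $\kappa$ and runs back.
By (\ref{eq:one}) the returning carrier gains a letter $\ol j$ at each vacuum site
until it equals $u_l^\vee$.
Since $u_l$ and $u^\vee_l$ pass vacuum sites without any change, $T_l$ is well defined.
For Rotateleft and the Switches it is the time evolution of \cite{KOY}.
For Parity the vacuum differs from $1\ot\kappa(1)$, the choice made in \cite{KOY}.

\subsection{Reduction to the infinite system}

Let $\cQ$ be the set of sequences $q=(q_\tau)_{\tau\in\Z}$ of letters different from $j$,
almost all equal to $1$.
We regard $q$ as $\cdots\ot q_1\ot q_0\ot q_{-1}\ot\cdots$ and define $T_l$ by
$u_l\ot q\simeq T_lq\ot u_l$.
This is the ordinary box-ball system with $n-2$ kinds of balls.
Let $\cQ^\vee$ be the set of sequences of letters different from $1$, almost all equal to $j$,
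regarded as $\cdots\ot\ol{q_{-1}}\ot\ol{q_0}\ot\ol{q_1}\ot\cdots$.
Here $T_l$ is defined by $q\ot u^\vee_l\simeq u^\vee_l\ot T_lq$.
Up to relabelling this is the mirror image of the same system.
In both cases balls move towards smaller $\tau$.
For $h\in\Omega$ put
\begin{alignat*}{2}
\In_L(q,h)&=q_L\ot q_{L-1}\ot\cdots\ot q_{1-L+h}\ot j^{\ot h}&\qquad&(q\in\cQ),\\
\Out_L(q,h)&=\ol{q_{1-L}}\ot\ol{q_{2-L}}\ot\cdots\ot\ol{q_{L-h}}\ot\ol1^{\,\ot h}&&(q\in\cQ^\vee).
\end{alignat*}

\begin{theorem}\label{th:W}
There are bijections $W^-:\cP\to\cQ\times\Omega$ and $W^+:\cP\to\cQ^\vee\times\Omega$ such that
\[
\In_L(W^-p)\approx p^{[L]}\approx\Out_L(W^+p)\qquad\text{for all large even }L.
\]
Both turn $T_l$ into $(q,h)\mapsto(T_lq,h')$, where $h'\equiv h+l\pmod 2$ for Parity
and $h'=h$ otherwise.
In particular the $T_l$ are invertible and commute.
\end{theorem}

The main point is that the end can neither trap balls nor emit them forever.

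\begin{lemma}\label{lem:relax}
Insert the letter $1$ repeatedly into a word in $(B_1^\vee)^{\ot N}$.
After finitely many steps the word has the form $v\ot\ol1^{\,\ot h}$ with
$\ol1\notin v$ and $h\in\Omega$.
Each further step appends $\ol j$ to $v$, except that for Parity the steps are
$v\mapsto v\ot\ol1\mapsto v\ot\ol j\ot\ol j$.
\end{lemma}
\begin{proof}
The last sentence is immediate from the insertion rule.
Let $\lambda$ be the length of the suffix that begins with the leftmost $\ol1$,
with $\lambda=0$ if there is none.
The inserted letter turns the leftmost $\ol1$ into $\ol n$, and one letter is appended.
So a positive $\lambda$ does not increase.
If $\lambda$ reaches $0$ we are done.
Otherwise it is eventually a constant $h\ge1$.
Let $w^t_1,\ldots,w^t_h$ be the suffix at step $t$.
We claim that for large $t$ we have $w^t_s=1$, and that the passing letter leaves $w_s^t$ as $n$.
This is clear for $s=1$.
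If it holds for some $s<h$, then the letter $n$ turns $w^t_{s+1}$ into $w^{t+1}_s=1$.
Since $n-1\ne1$, no lowering takes place, and the claim holds for $s+1$.
Finally $\pi n=w^{t+1}_h=1$, which happens only for Switch$_{1n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:W}]
Let $O_L\in(B_1^\vee)^{\ot2L}$ be equivalent to $p^{[L]}$.
If $p_{L+1}=\vac$, then $O_{L+1}\approx\ol j\ot1\ot O_L$.
So $O_{L+1}$ arises from $O_L$ by inserting $1$ and prefixing $\ol j$.
By Lemma \ref{lem:relax} there is a unique $(q,h)$ with $O_L=\Out_L(q,h)$ for large even $L$.
This defines $W^+$, which is injective by Lemma \ref{lem:unique}.
Given $(q,h)$ and a large even $L$, take $p^{[L]}\approx\Out_L(q,h)$ and extend it by $\vac$.
The same recursion gives $W^+p=(q,h)$, so $W^+$ is surjective.

In view of (\ref{eq:T}) and Lemma \ref{lem:unique} it remains to show
\begin{equation}\label{eq:int}
u_l\ot\Out_L(q,h)\approx u_l^\vee\ot\Out_L(T_lq,h').
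\end{equation}
The carrier $u_l$ passes the letters of $q$ without change, as none of them is $\ol1$.
If it returns from the end as $u^\vee_l$, it turns $q$ into $T_lq$.
When $\Omega=\{0\}$ this finishes the proof, since $\kappa(u_l)=u_l^\vee$.
For Parity put $\omega_0=\ol n$ and $\omega_1=\ol1$.
Then
\[
u_l\ot\omega_h\simeq\ol n\ot\bigl((l-h)e_1+he_n\bigr)
\approx\ol n\ot\ol{(l-h')e_n+h'e_1}\simeq u^\vee_l\ot\omega_{h'}.
\]
For Switch$_{1n}$ let $v\in B_l$ contain only the letters $1$ and $n$, and write
$v\ot\ol1\simeq\ol a\ot v'$.
Checking the cases $v_1>0$ and $v_1=0$ with (\ref{eq:one}), we find
$\ol a\ot\kappa(v')\simeq\kappa(v)\ot\ol1$.
Induction on $h$ gives $v\ot\ol1^{\,\ot h}\approx\kappa(v)\ot\ol1^{\,\ot h}$.
This proves (\ref{eq:int}).

The word $I_L\in B_1^{\ot2L}$ equivalent to $p^{[L]}$ satisfies
$I_{L+1}\approx1\ot\ol j\ot I_L$ for large $L$.
This is the image under $\sigma$ of the recursion for $O_L$, so $W^-$ is a bijection.
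Since $\sigma$ turns $T_l$ on $\cQ^\vee$ into $T_l^{-1}$ on $\cQ$,
applying it to (\ref{eq:int}) gives the assertion on $T_l$.
\end{proof}

Let $\vac_h\in\cP$ be obtained from $\cdots\ot\vac\ot\vac$ by the replacements
$1\to n$ and $\ol n\to\ol1$ in the last $h$ letters.
The recursions above show that $W^\pm(\vac_h)$ is the empty sequence together with $h$.
So for Switch$_{1n}$ all the $\vac_h$ are stationary,
and for Parity $T_1$ exchanges $\vac_0$ and $\vac_1$.

More generally, suppose that the balls of $q\in\cQ$ lie in $\tau>h$.
Put each ball $q_\tau$ in the $B_1$ component of the site $\tau$ of $\vac_h$.
The resulting state has $W^-=(q,h)$, because its balls can be moved to the left through
the letters $\ol j$ without change.
The same holds for $W^+$, with $\ol{q_\tau}$ in the $B^\vee_1$ component of the site $1-\tau$.
We obtain the following solution of the initial value problem.

\begin{corollary}\label{cor}
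Let $p$ be any state and $W^\pm p=(q^\pm,h^\pm)$.
For all $t\in\Z$ one has $T_l^tp=(W^\pm)^{-1}(T_l^tq^\pm,h^\pm_t)$,
where $h^\pm_t\equiv h^\pm+lt\pmod 2$ for Parity and $h_t^\pm=h^\pm$ otherwise.
For $\pm t$ large, $T_l^tp$ consists of the balls of $T^t_lq^\pm$ placed on $\vac_{h^\pm_t}$.
\end{corollary}

By \cite[Section 2]{KOSTY}, $T_l$ acts on the rigged configuration of $q^-$ by adding
$\min(l,\mu)$ to the rigging of each row of length $\mu$ in the first Young diagram.
This rigged configuration and $h^-$ are therefore action-angle variables on $\cP$.

\section{Solitons}\label{sec:soliton}

\subsection{Scattering data}

Let $c_1<\cdots<c_{n-2}$ be the letters other than $1$ and $j$, called \emph{colours}.
We write $B'_l,R',\ldots$ for the objects of Section \ref{sec:K} with $n$ replaced by $n-2$.
The map $K'$ is the one listed in the table.

A \emph{right soliton} with label $x\in B'_l$ occupies $l$ consecutive positions $\tau$.
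As $\tau$ increases they carry $x_1$ letters $c_1$, then $x_2$ letters $c_2$, and so on.
A \emph{block} of length $l$ occupies $l$ consecutive positions with barred letters other than
$\ol j$, arranged in the order $j+1,j+2,\ldots,j+n-1$.
A block without $\ol1$ is a \emph{left soliton}, and its label $y\in B'^\vee_l$ counts the colours.
In these arrangements each letter fills an interval, possibly empty.
The \emph{phase} $d$ of a soliton is the position at which the interval of $c_1$ begins.
This is its first position, except that for a left soliton of Halfturn one must add
$y_{\nu+1}+\cdots+y_{2\nu}$, where $\nu=n/2-1$.
As in \cite{KOY}, we denote right and left solitons by $z^dx$ and $z^{-d}y$.

Consider two right solitons or two blocks of the same length $l$.
Call the one at smaller $\tau$ the \emph{front} and the other the \emph{rear}.
Let $\delta(a)$ be the number of positions between the interval of $a$ in the front
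and the interval of $a$ in the rear.
We call the pair \emph{ordered} if $\delta(a)\ge l$ for all $a$.
For solitons with labels $x,x'$ and phases $d,d'$ (front, rear) this reads
\begin{equation}\label{eq:ord}
d'-d+Q_0(x',x)\ge2l,
\end{equation}
which is a form of the normal ordering of \cite{KOSTY}.
(For left solitons the inequality for the absent letter $1$ follows from the others.)
Let $g$ be the gap between the members of an ordered pair.
Taking for $a$ the first letters of the arrangement, we get
\begin{alignat}{2}
&g\ge x_1,\qquad g+x'_1\ge x_1+x_2&\qquad&\text{for right solitons},\label{eq:gapR}\\
&g\ge\text{the number of letters $\ol{j+1}$ in the front}&&\text{for blocks}.\label{eq:gapL}
\end{alignat}

We call $q$ \emph{admissible} if it consists of solitons such that neighbours of equal length
are ordered and neighbours of different lengths are far apart.
Here ``far'' refers to a bound depending only on the number $M$ of balls.

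\begin{lemma}\label{lem:adm}
For any $q\in\cQ$ and $r>M$, $T_r^tq$ is admissible when $|t|$ is large.
\end{lemma}
\begin{proof}
By \cite{TNS}, for large $|t|$ the sequence $T_r^tq$ consists of solitons, each of which
is translated by its own length under $T_r$.
The distances between solitons of different lengths thus grow without bound.
Suppose that neighbours of equal length have $\delta(c)<l$ for a colour $c$.
After one step, a letter $\ge c$ of the rear then occupies a position
that held a letter $\le c$ of the front.
This is impossible: by (\ref{eq:one}), a carrier containing $1$
replaces every ball by a smaller letter.
\end{proof}

\subsection{Factorized scattering and reflection}

Let $X_1,\ldots,X_N$ be right solitons listed from front to rear.
Put $X_k^0=X_k$ and define
\begin{equation}\label{eq:XY}
R'^\vee(X_k^{i-1}\ot Y_i^{k-1})=Y_i^k\ot X_k^i\quad(1\le i<k),\qquad Y_k^k=K'(X_k^{k-1}).
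\end{equation}
Thus each soliton crosses those already reflected and is then reflected itself.

\begin{theorem}\label{th:S}
Let $W^\pm p=(q^\pm,h^\pm)$.
If $q^-$ is admissible with solitons $X_1,\ldots,X_N$,
then $q^+$ consists of the left solitons $Y_1^N,\ldots,Y_N^N$.
Moreover $h^+\equiv h^-+M\pmod2$ for Parity, and $h^+=h^-$ otherwise.
\end{theorem}

The scattering map $W^+(W^-)^{-1}$ commutes with $T_r$.
By Lemma \ref{lem:adm}, the theorem therefore determines it on all states.
With Corollary \ref{cor} it shows that every state comes from right solitons and
ends as left solitons of the same lengths.
The overtakings that remain among the $Y_i^N$ take place in the ordinary system $\cQ^\vee$.

\begin{example}
Take Parity with $n=4$, so that the colours are $2$ and $3$.
The solitons $X_1=z^0(0,2)$ and $X_2=z^2(2,0)$ form an ordered pair with gap $0$.
Inserting $3,3,2,2,1,1$ into the empty word gives in turn
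\[
\ol3,\qquad\ol{22},\qquad\ol{121},\qquad\ol{1144},\qquad\ol{41343},\qquad\ol{443322}.
\]
The last word consists of $z^{-2}(0,2)$ and $z^{-4}(2,0)$.
These are $Y_1^2$ and $Y_2^2$, since $Y_1^1=z^0(2,0)$ and $X_2^1=z^4(0,2)$.
\end{example}

\subsection{Collision and reflection rules}

Put $a^-=a-1$ for $a\ne j+1$, and $(j+1)^-=j-1$.
Let a letter $a\ne j$ pass through a block followed by $\ol j$.
The insertion rule gives the following.
\begin{itemize}
\item[(P)] If $\ol a$ is not in the block, nothing changes.
Otherwise one $\ol a$ is replaced by $\ol{a^-}$, and $a^-$ emerges.
If in addition $a=j+1$, the block \emph{recedes}:
it moves by one position towards larger $\tau$ and uses up the $\ol j$ behind it.
\end{itemize}
Indeed, in the last case the first letter of the block becomes $\ol j$,
and the passing letter $j$ lowers the $\ol j$ behind the block.
In the next lemma (P) is used as an abstract rule on blocks.

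\begin{lemma}\label{lem:coll}
(1) Pass the letters of a right soliton $z^dx$, followed by $P=\min(x_1,y_1)$ letters $1$,
through a left soliton $z^{-d'}y$.
Then $P$ letters $1$ and a right soliton emerge, and a left soliton remains.
They are given by $R'^\vee(z^dx\ot z^{-d'}y)$.
The block recedes $P'$ times, where $P'=\min(x_{\nu+1},y_{\nu+1})$ for Halfturn
and $P'=P$ otherwise.

(2) An ordered pair of blocks remains ordered when a letter passes through the front
and then through the rear.
\end{lemma}
\begin{proof}
(1) The colours arrive in increasing order, so the block still has $y_i$ letters $\ol{c_i}$
when the first $c_i$ arrives.
Hence the first $\min(x_i,y_i)$ letters $c_i$ are lowered, together with as many in the block.
For $i=1$ this produces $P$ letters $1$ and $P$ letters $\ol1$.
The following $P$ letters $1$ meet the latter, and all become $c_{n-2}$.
This is the formula for $R'^\vee$, and $d$ has increased by $P$.
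The number of lowered letters $\ol{j+1}$ is $P'$.
For Halfturn, $y_{\nu+1}+\cdots+y_{2\nu}$ changes by $P-P'$.
So $d'$ increases by $P$ in all cases.

(2) Lowering $\ol a$ in a block advances by one the beginning of the interval of $a$ and
the end of the interval of $a^-$.
So $\delta$ can decrease only when the front contains the passing letter $a$,
and then only $\delta(a^-)$ drops, by one.
If the rear contains $\ol{a^-}$, the emerging letter restores the old value.
If not, the old value was $\delta(a)$ plus the number of letters $\ol a$ in the front,
hence at least $l+1$.
\end{proof}

For Halfturn write $m_i=\min(x_i,x_{i+\nu})$.
Let $\gamma(x)$ be $x_1$, $2\lfloor x_1/2\rfloor$, $m_1$ for Rotateleft, Parity, Halfturn,
respectively, and $0$ for the Switches. Note that $\gamma(x)\le x_1$.

\begin{lemma}\label{lem:refl}
Insert the letters of a right soliton $z^dx$, followed by $\gamma=\gamma(x)$ letters $1$,
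into the empty word, and number the positions from $d$.
The result is $\ol j^{\,\ot\gamma}$ followed by the left soliton $K'(z^dx)$.
\end{lemma}
\begin{proof}
For Rotateleft each colour $a$ passes unchanged and is appended as $\ol{a-1}$.
The word then begins with $\gamma$ letters $\ol1$.
Each inserted $1$ turns the first of these into $\ol n$ and is appended as $\ol{n-1}$.

For Parity two successive letters $a$ are appended as two letters $\ol{a-1}$,
and an unpaired $a$ as $\ol a$.
Again the word begins with $\gamma$ letters $\ol1$.
The inserted letters $1$ turn them into $\ol n$ and travel on as $n$.
Since $\gamma$ is even, they produce $\gamma$ letters $\ol{n-1}$.

For Halfturn each colour $a<j$ is appended as $\ol{a+n/2}$.
A colour $a>j$ is appended as $\ol{a-n/2}$ if it meets no $\ol a$.
Otherwise it lowers the first $\ol a$ and is appended as $\ol{a-1-n/2}$.
For $a=j+1$ this creates $\gamma$ initial letters $\ol j$ and $\gamma$ letters $\ol1$.
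Each inserted $1$ turns the first $\ol1$ into $\ol n$ and is appended as $\ol{j-1}$.
The label is thus $y_i=x_{i+\nu}+m_{i+1}-m_i$, and the phase is
$d+m_1+y_{\nu+1}+\cdots+y_{2\nu}=d+m_1+x_1+\cdots+x_\nu$.

For the Switches, $\pi$ exchanges $a=c_{2i-1}$ with $a+1=c_{2i}$.
The letters $a$ are appended as $\ol{a+1}$.
Each letter $a+1$ then puts one $\ol a$ in front of them.
All four results agree with (\ref{eq:five}).
\end{proof}

\begin{example}
Take Halfturn with $n=6$, so that $j=4$ and the colours are $2,3,5,6$.
Inserting $2,3,5,1$ gives $\ol5$, $\ol{56}$, $\ol{461}$, $\ol{4663}$.
This is the reflection $z^d(1,1,1,0)\mapsto z^{-d-3}(0,1,0,2)$.
\end{example}

\subsection{Proof of Theorem \ref{th:S}}

The word $\Out_L(q^+,h^+)$ is obtained by inserting the letters of $\In_L(q^-,h^-)$
into the empty word, in the order $\tau=1-L,\ldots,L$.
We refer to $\tau$ as the time.
We must show that the processes of Lemmas \ref{lem:coll} and \ref{lem:refl}
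do not disturb each other.
Phases change by bounded amounts, so the inequalities needed below are trivial for
neighbours of different lengths.

\smallskip\noindent\emph{Step 1.}
On two solitons of equal length, $R'$ and $R'^{\vee\vee}$ keep the labels in place.
They lower the first exponent and raise the second by the left side of (\ref{eq:ord}).
By the Yang-Baxter equations this quantity is unchanged when the pair crosses a third soliton
by $R'^\vee$. By (\ref{eq:RE}) it is also unchanged under $K'_2R'^\vee K'_2$.
Hence all pairs $(X^i_k,X^i_{k+1})$ and $(Y_i^k,Y_{i+1}^k)$ of equal length are ordered.

Let $q^i\in\cQ$ consist of $X^i_{i+1},\ldots,X^i_N$, so that $q^0=q^-$.
Let $t_i$ be the first position after $Y_i^i$.
By Lemma \ref{lem:refl} and (\ref{eq:gapR}), $X_{i+1}^{i-1}$ begins at or after $t_i$.
For $t\ge t_i$ let $Y_i(t)$ be the block obtained from $Y_i^i$ by passing
the letters $q^{i-1}_\tau$, $t_i\le\tau<t$, according to (P).
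By (\ref{eq:gapR}) each soliton of $q^{i-1}$ is followed by enough letters $1$
for Lemma \ref{lem:coll} (1) to apply.
Thus the letter emerging at time $\tau$ is $q^i_\tau$,
and the block equals $Y_i^k$ at the moment when all of $X_k^i$ has emerged.

\smallskip\noindent\emph{Step 2.}
Assume for now that $h^-=0$ and that $K$ is not Parity, so that $\pi1=j$.
Put $t_0=1-L$ and $t_{N+1}=L+1$.
We claim that for $t_k\le t\le t_{k+1}$ the word built before time $t$ consists of
\begin{itemize}
\item the blocks $Y_1(t),\ldots,Y_k(t)$,
\item the unfinished word of Lemma \ref{lem:refl} for $X^k_{k+1}$,
if this soliton has begun to arrive,
\item the letter $\ol j$ at all other positions.
\end{itemize}
At $t=L+1$ this is the assertion of the theorem.
Letters other than $j$ pass $\ol j$ freely.
By induction on $t$ it is therefore enough to check that a receding block
finds a letter $\ol j$ of the third kind behind it.

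Let $i<k$.
The block $Y_i(t)$ equals $Y_i^{i+1}$ when $X_{i+1}^i$ has emerged.
From then until $t_{i+1}$ it emits only letters $1$, which would not affect $Y_{i+1}^{i+1}$.
So for $t\ge t_{i+1}$ the pair $(Y_i(t),Y_{i+1}(t))$ arises from
$(Y_i^{i+1},Y_{i+1}^{i+1})$ by passing letters.
It is ordered by Lemma \ref{lem:coll} (2), and (\ref{eq:gapL}) provides the required $\ol j$.

Now consider the last block $Y_k(t)$.
For $k=N$ it never changes, so let $k<N$.
Let $x$ and $x'$ be the labels of $X_k^{k-1}$ and $X_{k+1}^{k-1}$, and $g$ their gap.
Let $y$ be the label of $Y_k^k$, and let $P,P'$ refer to the collision of $x'$ with $y$.
Between $t_k$ and the beginning of $X_{k+1}^k$ there are
\[
G=g-\gamma(x)+P
\]
positions. We claim that $G\ge P'$.
If $P'=P$, this follows from $g\ge x_1\ge\gamma(x)$.
For Halfturn we have $y_1\ge m_2$ and $x_2\ge m_2$, so (\ref{eq:gapR}) gives
\[
g+P\ge g+\min(x'_1,m_2)\ge x_1+m_2=m_1+y_{\nu+1}\ge\gamma(x)+P'.
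\]
A letter that makes the block recede emerges as $j-1$.
If $j\ne2$ this is a colour, so before time $t_{k+1}$ it belongs to $X_{k+1}^k$.
Hence the block recedes just $P'$ times, all of them after the $G$ letters $\ol j$
have been appended.
If $j=2$, then $\gamma=0$, and the $P'$ recessions occur before $X^k_{k+1}$ begins to emerge.
At these times the block is followed by $\ol j$ or by nothing.
In the latter case the passing letter $2$ reaches the end and is appended as
$\ol1=\ol{j-1}$, which is again the word claimed.

\smallskip\noindent\emph{Step 3.}
It remains to treat the boundary states.
Recall the signature rule for $\tilde e_0$ and $\tilde f_0$.
Mark $n,\ol1$ by $+$ and $1,\ol n$ by $-$, and cancel adjacent pairs $+-$ repeatedly.
Then $\varphi_0$ is the number of surviving signs $+$.
The operator $\tilde f_0$ flips the leftmost surviving $+$ by $n\to1$ or $\ol1\to\ol n$,
and $\tilde e_0$ flips the rightmost surviving $-$ in the opposite way.
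Both commute with $R,R^\vee,R^{\vee\vee}$.

For Switch$_{1n}$, $\kappa$ preserves the signs, so $\tilde e_0$ commutes with all moves.
It raises $h$ by one in both $\In_L(q,h)$ and $\Out_L(q,h)$.
The theorem thus follows from the case $h^-=0$.

For Parity we use Watanabe's $\imath$crystal operator (see \cite[Section 3.2]{KOW}).
Let $\beta$ act on a word of single letters as $\tilde e_0$ if $\varphi_0$ is even,
and as $\tilde f_0$ if it is odd.
We check that $\beta$ commutes with the move $\kappa$, which reverses the sign of the last letter
if it has one.
If the preceding letters have a surviving $+$, then $\kappa$ changes $\varphi_0$ by two,
and $\beta$ acts on the preceding letters in the same way before and after.
If they have none, then $\beta$ flips the last letter in both cases.
So $\beta$ commutes with all moves.
On $\Out_L(q,h)$ it only replaces $h$ by $1-h$.
We may therefore apply $\beta$ to the whole word at any stage of the insertion
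without changing $q^+$.

Now repeat Step 2.
If $h^-=1$, the first inserted letter is $n$ and is appended as $\ol n$, which does no harm.
The only difference is that the $G$ letters $1$ preceding $X^k_{k+1}$
produce $\ol n^{\,\ot(G-1)}\ot\ol1$ when $G$ is odd.
We claim that $\beta$ then turns the last $\ol1$ into $\ol n$, after which Step 2 proceeds as before.
It suffices to show that every other $+$ is cancelled.
The letters not yet inserted contain no $n$, so this is clear for $k=0$.
The letters $\ol1$ in the first $k-1$ blocks are cancelled by the gaps behind them,
by (\ref{eq:gapL}).
The last block contains $P$ letters $\ol1$ at this moment, so we need $G>P$.
Suppose $G=P$.
Then $g=\gamma(x)=x_1$ is even, and (\ref{eq:gapR}) gives
$x'_1\ge x_2\ge2\lfloor x_2/2\rfloor=y_1$.
Hence $G=P=y_1$ is even, a contradiction.
An odd number of letters $1$ after $t_N$ affects only $h^+$.

Finally, for Parity all moves preserve the total number of letters $1$ and $\ol1$ modulo $2$.
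This number is $2L-M-h^-$ in $\In_L$ and $h^+$ in $\Out_L$.
The proof of Theorem \ref{th:S} is complete. \qed

\appendix
\section{Proof of Proposition \ref{pr:re}}\label{app}

The Switches are treated in \cite[Appendix A]{KOY}, by an argument that also covers $n=2$.
We derive the other three solutions, for any $n\ge1$ of the permitted parity,
by the folding method of \cite{KO}.

\subsection{Folding}

Suppose that a bijection $X\mapsto X^*$ from $\aff(B_l)$ to $\aff(B_l^\vee)$ satisfies
\begin{equation}\label{eq:star}
\begin{aligned}
R(X\ot Y)=Y'\ot X'&\ \Longrightarrow\ R^{\vee\vee}(Y^*\ot X^*)=X'^*\ot Y'^*,\\
R^\vee(X\ot Y^*)=Y'^*\ot X'&\ \Longrightarrow\ R^\vee(Y\ot X^*)=X'^*\ot Y'.
\end{aligned}
\end{equation}
Then $R^\vee(X\ot X^*)$ has the form $X'^*\ot X'$, and we put $K(X)=X'^*$.
Let $s_i$ be the appropriate combinatorial $R$ on the factors $i$ and $i+1$ of
$X\ot Y\ot Y^*\ot X^*$.
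By (\ref{eq:star}), $s_1s_3$ and $s_2$ preserve the mirror symmetry of this word.
The Yang-Baxter equations give $(s_2s_1s_3)^2=(s_1s_3s_2)^2$,
and the left half of this identity is (\ref{eq:RE}).

The map $(z^dx)^*=z^{-d}x$ satisfies (\ref{eq:star}) and gives Rotateleft.
Let $\rho$ send $z^dx$ to $z^{d\pm x_1}(x_2,\ldots,x_n,x_1)$,
with $+$ on $B_l$ and $-$ on $B^\vee_l$.
It commutes with this $*$, and $\rho\ot\rho$ commutes with $R,R^\vee,R^{\vee\vee}$.
Since $\rho^n$ is a constant shift of $d$, the map $X\mapsto(\rho^{n/2}X)^*$
also satisfies (\ref{eq:star}). It gives Halfturn.

\subsection{Rational version}

Replace $+,-,\min$ by $\times,/,+$ in the classical parts of $R,R^\vee,R^{\vee\vee}$.
Take the coordinates in $\mathbb{Q}((t))^\times$, and use the order of $F_0$ in $t$
for the exponents of $z$.
We check the Yang-Baxter equation for $x\ot y\ot w$ with $w$ of dual type.
The case of two dual factors follows by the symmetry $z^dx\mapsto z^{-d}x$,
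and folding needs no other case.

Put $Q_i=Q_i(x,y)$ and $\Delta=\prod x_i-\prod y_i$.
Telescoping gives $x_iQ_i-y_iQ_{i-1}=\Delta$, and for $\Delta\ne0$
this linear system determines the $Q_i$.
It also shows that $x_iy_i$ and $x_i+y_{i+1}$ are unchanged by $R:x\ot y\mapsto y'\ot x'$.
Write $y\ot w\mapsto\tilde w\ot\tilde y$ and $x\ot\tilde w\mapsto\hat w\ot\tilde x$ under $R^\vee$,
and put $p_i=P_i(y,w)$, $r_i=P_i(x,\tilde w)$.
Then
\[
p_{i-1}r_{i-1}=x_iy_i+w_i(x_i+y_{i+1})+w_iw_{i+1}
\]
is unchanged by $R$.
Moreover $Z_i=Q_iP_i(x',w)/r_i=(\Delta+p_iQ_i)/r_i$ satisfies
\[
\tilde x_iZ_i-\tilde y_iZ_{i-1}
=\frac{\Delta}{r_{i-1}}\Bigl(x_i+p_i-\frac{y_ip_i}{p_{i-1}}\Bigr)=\Delta,
\]
so $Z_i=Q_i(\tilde x,\tilde y)$.
These two identities say that each of the three factors collects the same product of
$F_i^{\pm1}$ on both sides of the Yang-Baxter equation.
This proves its classical and affine parts together.

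\subsection{Parity}

Put $(z^dx)^*=z^{-d}x^*$ with $x_i^*(t)=-x_i(-t)$.
The rational maps are homogeneous of degree one, so (\ref{eq:star}) holds.
Folding gives a solution $K$ of (\ref{eq:RE}), wherever all steps are defined, with classical part
\[
x_i\longmapsto x_i^*\,\frac{x_{i+1}(t)-x_{i+1}(-t)}{x_i(t)-x_i(-t)}.
\]
Write $x_i=a_it^{v_i}(1+b_it+\cdots)$ and call $(a_i,b_i)$ the \emph{jet} of $x_i$.
If $b_i\ne0$, the order of $x_i(t)-x_i(-t)$ is $2\lfloor v_i/2\rfloor+1$.
So $K$ acts on the orders $v_i$ as Parity, up to a constant in $I$.
It acts on the jets by the birational map
\[
(a_i,b_i)\longmapsto(\pm a_{i+1}b_{i+1}^{\epsilon_{i+1}}b_i^{-\epsilon_i},\,-b_i),
\]
where $\epsilon_i$ is $1$ for even $v_i$ and $0$ for odd $v_i$.

The maps $R,R^\vee,R^{\vee\vee}$ and their inverses are subtraction free.
For fixed orders and generic jets no leading terms cancel.
Hence they too act on the jets birationally, and on the orders by the formulas of
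Section \ref{sec:K}.
A composition of birational maps is birational, so for any initial orders we can choose
jets that are generic at every step on both sides of (\ref{eq:RE}).
Taking orders proves (\ref{eq:RE}) for Parity. \qed

\end{document}
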